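# A short proof that expectation thresholds and fractional expectation thresholds are comparable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $q_f(\mathcal F)\le 1000\,q(\mathcal F)$ for every nontrivial increasing family $\mathcal F$. This contains Park's dimension-free comparison $q_f\le Kq\max\{1,\log\log(1/q)\}$. A constant-factor comparison was first proved by OpenAI, with constant $25\cdot512^4$. Our proof uses no selector-process theorem and no truncation of weights. The cover consists of the supports of the minimal solutions of a single inequality.

## 1. Introduction

Let $V$ be a finite set, let $\mathcal F\subseteq 2^V$, and let $p\in[0,1]$. A family $\mathcal G\subseteq 2^V$ *covers* $\mathcal F$ if every member of $\mathcal F$ contains a member of $\mathcal G$. The family $\mathcal F$ is *$p$-small* if it has a cover with $\sum_{S\in\mathcal G}p^{|S|}\le 1/2$. It is *weakly $p$-small* if there are numbers $\lambda_S\ge0$, for $S\subseteq V$, with

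$$
\sum_{S\subseteq I}\lambda_S\ge1\quad\text{for all }I\in\mathcal F,
\qquad\qquad
\sum_{S\subseteq V}\lambda_S\,p^{|S|}\le\frac12. \tag{1}
$$

For an increasing family $\mathcal F\notin\{\emptyset,2^V\}$, the *expectation threshold* $q(\mathcal F)$ is the largest $p$ for which $\mathcal F$ is $p$-small. The *fractional expectation threshold* $q_f(\mathcal F)$ is the largest $p$ for which it is weakly $p$-small. Clearly $0<q(\mathcal F)\le q_f(\mathcal F)$. Talagrand [10, Conjecture 6.3] conjectured that $q_f(\mathcal F)\le Lq(\mathcal F)$ for a universal constant $L$.

### Previous results

Pham's sharp selector theorem [9], combined with a sampling argument of Fischer and Person [4], gives $q_f=O(q\log\log(4|V|))$. Park [6, Theorem 1.2] proved the dimension-free bound

$$
q_f(\mathcal F)\le K\,q(\mathcal F)\max\{1,\log\log(1/q(\mathcal F))\}. \tag{2}
$$

Her deduction builds on Dubroff, Kahn and Park [2]. It is short, but it takes Pham's theorem as input, and that theorem requires an intricate construction of towers of minimum fragments.

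Fang and Wang [3] proved $q_f\le 64\log_2^*(|V|+2)\,q$ by a different method. Their bound depends on the dimension and does not imply (2).

OpenAI [5] proved Talagrand's conjecture with $L=25\cdot512^4\approx1.7\cdot10^{12}$. That proof consists of a truncation lemma, a multiscale selector theorem and a rounding argument. It is the simplest complete proof of (2) that I know of in the literature.

### What is new

**Theorem.** *Let $0<p\le1$. Every weakly $p$-small family is $(p/1000)$-small.*

Taking $p=q_f(\mathcal F)$ gives $q_f(\mathcal F)\le1000\,q(\mathcal F)$. In particular, Park's theorem (2) holds with $K=1000$.

Apart from the constant, the statement is that of [5]. The contribution here is the proof, which is given in full in Section 2 and quotes no result from the papers above.

The new ingredient is inequality $(*)$ below. It compares a weighted deficit with an allowance made of tail sums of the sorted weights. A short exchange argument shows that a minimal solution can involve only the heaviest elements. This replaces the truncation method that Bednorz, Martynek and Meller [1] introduced and [5] relies on.

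Several ideas are borrowed:

- Covering by minimal fragments, and counting them from the modified random sample, is the method of Park and Pham [7, 8].
- The weights $w_J$ are, up to normalization, those of [2, 6].
- Random levels with geometric probabilities, changing one element by one level, grouping by level counts, and the product test variable in Step 2 come from [5], which builds on [9].

Section 3 compares the proof with [5] step by step.

## 2. Proof of the theorem

Write $\mathbb N=\{0,1,2,\dots\}$ and $a_+=\max\{a,0\}$. Fix $\lambda$ satisfying (1), and put $\rho=p/1000$. Let $s$ be the integer with $4/p\le3^s<12/p$, and put $m_j=2^{s-j+2}$ for $1\le j\le s$. Summing two geometric series gives

$$
\sum_{j=1}^s\frac1{m_j}<\frac12,
\qquad\qquad
\alpha:=\rho\sum_{j=1}^s3^jm_j<12\cdot3^s\rho<0.144. \tag{3}
$$

For $J\in\mathcal F$, give each $v\in V$ the weight

$$
w_J(v)=\sum_{S:\ v\in S\subseteq J}\lambda_S ,
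$$

which is zero when $v\notin J$. Fix a listing of $V$ in order of non-increasing weight $w_J$, and call it the *$J$-order*. Let $r_J(k)$ be the total weight of the elements that are not among the first $k$. Thus $r_J(k)=0$ for $k\ge|V|$.

Let $x\in\mathbb N^V$ and $h\in\{0,\dots,s\}^V$, and write $t_j(h)=|\{v:h_v\ge j\}|$. Call $h$ *good for $x$* if some $J\in\mathcal F$, called a *witness*, satisfies

$$
\sum_{v\in V}w_J(v)\,(s-x_v-h_v)_+\ \le\ \sum_{j=1}^s\frac{r_J\big(m_j\,t_j(h)\big)}{m_j}. \tag{$*$}
$$

One can picture a pile of $x_v$ chips on each $v$, to which we add $h_v$ more. The left side is the weighted number of chips still needed to bring every pile to height $s$. The right side is an allowance that shrinks as chips are added.

Call $h$ *minimal for $x$* if it is good for $x$ and no other $h'\le h$ (coordinatewise) is good for $x$. Define

$$
\mathcal G(x)=\{\operatorname{supp}h:\ h\text{ is minimal for }x\}.
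$$

We will choose $x$ at random. Let $X=(X_v)_{v\in V}$ have independent coordinates with $\mathbb P(X_v=k)=\frac23\,3^{-k}$ for $k\in\mathbb N$.

### Step 1. For every $x$, the family $\mathcal G(x)$ covers $\mathcal F$.

Let $I\in\mathcal F$. The vector $s\mathbf 1_I$ is good with witness $I$, because the left side of $(*)$ is then zero. So there is a minimal $h\le s\mathbf 1_I$, and its support lies in $I$.

### Step 2. The zero vector is good for $X$ with probability at most $1/2$.

Put $d_v=(s-X_v)_+$, and let

$$
Y_v=9^{1/2-d_v},\qquad Z=\sum_{S\subseteq V}\lambda_S\prod_{v\in S}Y_v .
$$

Suppose that $0$ is good, with witness $J$. By $(*)$ and (3), $\sum_vw_J(v)d_v\le\frac12\sum_vw_J(v)$, that is, $\sum_vw_J(v)\ln Y_v\ge0$. Since $y\ge1+\ln y$ for $y>0$,

$$
Z\ \ge\ \sum_{S\subseteq J}\lambda_S\Big(1+\sum_{v\in S}\ln Y_v\Big)
=\sum_{S\subseteq J}\lambda_S+\sum_vw_J(v)\ln Y_v\ \ge\ 1 .
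$$

On the other hand, $\mathbb P(d_v=0)=3^{-s}$ and $\mathbb P(d_v=i)=\frac23\,3^{i-s}$ for $1\le i\le s$. Hence

$$
\mathbb EY_v=3\cdot3^{-s}\Big(1+\frac23\sum_{i=1}^s3^{-i}\Big)\le4\cdot3^{-s}\le p .
$$

By independence and (1), $\mathbb EZ\le1/2$. Markov's inequality gives $\mathbb P(Z\ge1)\le1/2$.

### Step 3. Minimal vectors involve only heavy elements.

*Let $h$ be minimal for $x$, and let $J$ be any witness. If $h_v=j\ge1$, then $v$ is among the first $m_jt_j(h)$ elements of the $J$-order.*

Suppose not, and put $k=t_j(h)\ge1$. Decrease $h_v$ by one. The left side of $(*)$ increases by at most $w_J(v)$. The number $t_j(h)$ drops to $k-1$, and the other $t_i(h)$ do not change. So the right side increases by

$$
\frac{r_J(m_j(k-1))-r_J(m_jk)}{m_j}.
$$

This is the average weight of the elements in positions $m_j(k-1)+1,\dots,m_jk$. They all precede $v$, so their average weight is at least $w_J(v)$. Thus $(*)$ still holds, contradicting the minimality of $h$.

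### Step 4. Counting minimal vectors.

The *type* of $h$ is $n=(n_1,\dots,n_s)$, where $n_j=|\{v:h_v=j\}|$. Fix a type $n$ with $t=n_1+\dots+n_s\ge1$. Every $h$ of this type has $|\operatorname{supp}h|=t$ and $t_j(h)=n_j+\dots+n_s\le t$. Let $\mathcal M_n$ be the set of pairs $(x,h)$ such that $h$ has type $n$ and is minimal for $x$.

Fix $z\in\mathbb N^V$, and consider the pairs in $\mathcal M_n$ with $x+h=z$. Inequality $(*)$ depends on $(x,h)$ only through $z$ and $n$. So a witness $J$ for one of these pairs is a witness for all of them. By Step 3, in each such pair the set $\{v:h_v=j\}$ lies among the first $m_jt$ elements of this one $J$-order. These $s$ sets determine $h$, and hence $x=z-h$. The number of such pairs is therefore at most

$$
\prod_{j=1}^s\binom{m_jt}{n_j}\le\prod_{j=1}^s\frac{(m_jt)^{n_j}}{n_j!}.
$$

For $h$ of type $n$ we have $\mathbb P(X=x)=3^{\sum_j jn_j}\,\mathbb P(X=x+h)$. Group the pairs by $z=x+h$ and use $\sum_z\mathbb P(X=z)=1$. The expected number of vectors of type $n$ that are minimal for $X$ is then

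$$
\sum_{(x,h)\in\mathcal M_n}\mathbb P(X=x)\ \le\ \prod_{j=1}^s\frac{(3^jm_jt)^{n_j}}{n_j!}.
$$

Let $C(x)$ be the sum of $\rho^{|\operatorname{supp}h|}$ over all nonzero $h$ that are minimal for $x$. Summing over types with the multinomial theorem, we get

$$
\mathbb E\,C(X)\le\sum_{t\ge1}\ \sum_{n_1+\dots+n_s=t}\ \prod_{j=1}^s\frac{(\rho\,3^jm_jt)^{n_j}}{n_j!}
=\sum_{t\ge1}\frac{(\alpha t)^t}{t!}
\le\frac{\alpha}{1-e\alpha}<\frac14 .
$$

The last two inequalities use $t^t/t!\le e^{t-1}$ and $\alpha<0.144<1/(4+e)$. By Markov's inequality, $\mathbb P(C(X)>1/2)<1/2$.

### Conclusion.

By Steps 2 and 4, there is an $x$ for which the zero vector is not good and $C(x)\le1/2$. For this $x$, every minimal vector is nonzero, so

$$
\sum_{S\in\mathcal G(x)}\rho^{|S|}\le C(x)\le\frac12 .
$$

By Step 1, $\mathcal G(x)$ covers $\mathcal F$. Hence $\mathcal F$ is $\rho$-small. $\qquad\blacksquare$

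## 3. Comparison with the earlier proofs

Park's proof [6] needs a member of $\mathcal F$ that has all but an exponentially small part of its weight captured by a random set. This is what Pham's theorem supplies. The proof in [5] finds one member that satisfies a capture inequality at each of $s$ scales simultaneously.

We need neither statement. Step 2 uses only a bound on the average deficit, and $(*)$ is designed to give that bound directly. The resulting differences from [5] are as follows.

| Task | In [5] | Here |
|---|---|---|
| Define an admissible change | $2s$ conditions on a witness and $s$ auxiliary real cutoffs | One inequality, with no cutoffs |
| Bound the sets containing the changed elements | A maximal truncation lemma, applied at every scale | They are initial segments of prescribed length |
| Record a change | An array of counts indexed by pairs of levels; the original levels must also be encoded | One count per level; the original sample is $z-h$ |
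| Sum the costs | Binomial estimates, weighted AM–GM, a multinomial sum in each row, and a sum over row totals | One use of the multinomial theorem and a geometric series |
| Use the fractional cover | Discard the empty set, normalize, and isolate the sets of small average level | The inequality $y\ge1+\ln y$ |
| Resulting constant | $25\cdot512^4$ | $1000$ |
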